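\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcounter{punct}[section]
\renewcommand{\thepunct}{\thesection.\arabic{punct}}
\newcommand{\punct}[1]{\par\medskip\refstepcounter{punct}{\bf\thepunct. #1}}
\newcommand{\parthead}[1]{\par\bigskip{\bf\large #1}\par\nopagebreak}

\def\sm{\smallskip}
\def\N{\mathbb N}\def\R{\mathbb R}\def\C{\mathbb C}\def\E{\mathbb E}
\def\bS{\mathbb S}
\def\frS{\mathfrak S}\def\frb{\mathfrak b}\def\frc{\mathfrak c}
\def\frp{\mathfrak p}\def\fro{\mathfrak o}
\def\fru{\mathfrak u}\def\frv{\mathfrak v}\def\frw{\mathfrak w}
\def\cS{\mathcal S}\def\cH{\mathcal H}\def\cV{\mathcal V}
\def\la{\langle}\def\ra{\rangle}
\def\le{\leqslant}\def\ge{\geqslant}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
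\DeclareMathOperator{\Replace}{Replace}

\begin{document}

\begin{center}
\bf\Large Polymorphisms of arbitrary chips\\ and the closure of the bisymmetric group
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small Olshanski's chips act by polymorphisms on the space of virtual permutations with an Ewens measure. Neretin evaluated these polymorphisms for central chips and for chips with trivial left half, and left the general case open. We obtain a formula for an arbitrary chip and then sum it: a matrix Laplace transform turns a chip into a differential operator with constant coefficients, which is read off from the diagram. We also determine the closure of $S_\infty\times S_\infty$ in the semigroup of polymorphisms. It is a proper quotient of the Olshanski semigroup, with a zero added if the Ewens parameter is $1$. Two chips act in the same way if and only if one is obtained from the other by adding an integer to the lengths of all left vertical arcs and subtracting it from the lengths of all right ones. For a single cycle, the sum over dessins d'enfant reduces to explicit polynomial densities.}

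\section{Introduction. Restaurants, chips, and their polymorphisms}

This paper continues Neretin's work \cite{Ner}. We first recall its objects in a form adapted to our proofs. The results are listed in Subsect.~\ref{ss:aim}.

\punct{Notation.} Put $I_n=\{1,\dots,n\}$ and $I_\infty=\N$. For a permutation $u$ of a finite set, $[u]$ is the number of its cycles, and $\Upsilon_n u\in S_n$ is obtained by erasing from the cycles all elements outside $I_n$.

Let $\Delta_m(L)$ be the simplex $y_1+\dots+y_m=L$, $y_j\ge0$. Let $\{m_C\}$ be a finite list of nonnegative integers with sum $m>0$. Take a uniform point of $\Delta_m(L)$, divide its coordinates into groups of sizes $m_C$, and sum each group. The law of the resulting vector $\{y_C\}$ is the {\it Dirichlet distribution} $\Theta[\{m_C\};L]$. Coordinates with $m_C=0$ vanish, and the others have the density $(m-1)!\,L^{1-m}\prod y_C^{m_C-1}/(m_C-1)!$ on their simplex.

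\parthead{A. Restaurants}

\punct{The spaces $\frS_D$.}\label{ss:rest} A {\it restaurant} is an infinite family of oriented circles ({\it tables}) of positive lengths with sum $1$. For a finite or countable set $D$, let $\frS_D$ be the space of restaurants with distinct marked points ({\it guests}) indexed by $D$, up to isomorphism. Fix $z>0$. The measure $\mu_D$ on $\frS_D$ is defined by taking the lengths from the Poisson--Dirichlet law with parameter $z$ and seating the guests independently and uniformly. For $D=I_n$ we write $\frS_n$, $\mu_n$, and we put $\mu=\mu_\infty$.

If $D$ is finite, a point of $\frS_D$ is a triple
$$\fru=(\tau;\{l_i\}_{i\in D};\{\ell_\nu\}).$$
Here $\tau(i)$ is the guest following $i$, $l_i$ is the length of the segment from $i$ to $\tau(i)$, and $\ell_\nu$ are the lengths of the empty tables.

The space $(\frS_\infty,\mu)$ is the space of {\it virtual permutations}. Let $u_m\in S_m$ be the permutation formed by the first $m$ guests. We use the following standard facts, see \cite{Pit}, \cite{KOV}, \cite{Ner}.

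\sm

1) The sequence $u_1,u_2,\dots$ determines a point of $\frS_\infty$ a.s.

2) Given $u_m$, the guest $m+1$ opens a new cycle with probability $z/(z+m)$, and is inserted right after a given $i\le m$ with probability $1/(z+m)$.

3) If the tables are numbered in the order in which they become occupied, then any finite set of their lengths has a joint density.

\punct{Regluing.} A pair $b=(b_l,b_r)$ of bijections $D\to D'$ is {\it admissible} if the set
$$F=F(b):=\{x\in D:\ b_l(x)\ne b_r(x)\}$$
is finite. Note that $b_l(F)=b_r(F)$. Given $\frw\in\frS_D$, cut the tables at the guests of $F$. Whenever $x,x'\in F$ and $b_l(x)=b_r(x')=y$, glue the end arriving at $x$ to the end leaving $x'$, and seat the guest $y$ there. Rename each guest $x\notin F$ as $b_r(x)$. The result is denoted by $b\frw\in\frS_{D'}$. For finite $D$,
\begin{equation}\label{eq:reglue}
b\,(u;\{l_x\};\{\ell_\nu\})=\bigl(b_lub_r^{-1};\{l_{b_r^{-1}(y)}\}_{y\in D'};\{\ell_\nu\}\bigr).
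\end{equation}

For two restaurants $\fru$, $\frv$, subtract the number of tables of $\fru$ longer than $\varepsilon$ from the same number for $\frv$. Let $\gamma(\fru,\frv)$ be the limit as $\varepsilon\to0$, if it exists. Clearly $|\gamma(\frw,b\frw)|\le\#F$, and in \eqref{eq:reglue} we have $\gamma=[b_lub_r^{-1}]-[u]$.

Admissible pairs with $D=D'=\N$ form the {\it bisymmetric group} $\bS$. It contains $S_\infty\times S_\infty$, where $S_\infty$ is the group of finitely supported permutations. Regluing is its action on virtual permutations, introduced by Kerov, Olshanski and Vershik (we write it as a left action). The Radon--Nikodym derivative of $\frw\mapsto b\frw$ is $z^{\gamma(\frw,b\frw)}$, see \cite{KOV}.

\parthead{B. Chips}

\punct{Presentations of chips.}\label{ss:chips} Let $\alpha$, $\beta$ be both finite or both equal to $\infty$. A {\it presentation} is an admissible pair
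$$b_l,\,b_r:\ D=I_\beta\sqcup X\longrightarrow D'=I_\alpha\sqcup Y .$$
Its diagram has points $x_l^+$, $x_r^+$ ($x\in D$) in the top row and $y_l^-$, $y_r^-$ ($y\in D'$) in the bottom row. They are joined by the following oriented edges:

\sm

--- {\it strands} from $x_l^+$ down to $b_l(x)_l^-$ and from $b_r(x)_r^-$ up to $x_r^+$, for $x\in D$;

--- {\it upper crosses} from $x_r^+$ to $x_l^+$, for $x\in X$;

--- {\it lower crosses} from $y_l^-$ to $y_r^-$, for $y\in Y$.

\sm

The components are arcs and circles, along which upper and lower crosses alternate. An arc has its {\it tail} at some $i_l^+$ or $j_r^-$, and its {\it head} at some $i_r^+$ or $j_l^-$, where $i\in I_\beta$, $j\in I_\alpha$. So there are left vertical, right vertical, top, and bottom arcs. The {\it weight} $w(a)$ of a component $a$ is the number of its upper crosses. A circle of weight $k$ is denoted by $\bigcirc[k]$.

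The two strands of an element $x\notin F$ produce a pair of vertical arcs of weight $0$, a top arc of weight $0$, a bottom arc of weight $1$, or a circle $\bigcirc[1]$. We call these components {\it trivial}. All other components are built from the finitely many strands of elements of $F$.

Delete the circles $\bigcirc[1]$ and remember only the ends and the weights of the components. The result is a {\it chip} $\frb\in\cS(\alpha,\beta)$. These are the chips of \cite{Ols}, \cite{Ner}; the length used there equals $w$, $w+1/2$, $w-1/2$ for vertical, top and bottom arcs respectively. Every chip has a {\it reduced} presentation, one without circles $\bigcirc[1]$, and it is unique up to a renaming of $X$ and $Y$. The number $d(\frb):=\#F$ is the {\it defect} of the chip.

\punct{Operations.} The product $\frc\circ\frb$ is obtained by attaching the bottom of $\frb$ to the top of $\frc$; weights add up. The involution $\frb\mapsto\frb^*$ inverts $b_l$ and $b_r$. The {\it truncation} $\frb_{[k]}\in\cS(k,k)$ of $\frb\in\cS(\infty,\infty)$ is presented by the same pair $b$, with all numbers $>k$ transferred to $X$ and $Y$. Truncation preserves the defect.

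\parthead{C. Polymorphisms}

\punct{Definitions.} See \cite{Ner-b}. Let $\R^\circ$ be the multiplicative group of reals $t>0$. A {\it polymorphism} between probability spaces $(M,\sigma)$ and $(M',\sigma')$ is a measure $\frp$ on $M\times M'\times\R^\circ$ such that $\frp$ projects to $\sigma$ and $t\cdot\frp$ projects to $\sigma'$. For measurable $U\subset M$, $U'\subset M'$, let $\frp[U\times U']$ be the measure $\frp(U\times U'\times\,\cdot\,)$ on $\R^\circ$. The convergence $\frp_n\to\frp$ means weak convergence of $\frp_n[U\times U']$ and of $t\cdot\frp_n[U\times U']$ to the corresponding measures for $\frp$, for all $U$, $U'$. Closures are taken with respect to this convergence.

A polymorphism defines a contraction $T(\frp):L^2(M)\to L^2(M')$ by
$$\la T(\frp)f,f'\ra=\int f(m)\,\overline{f'(m')}\;t^{1/2}\,d\frp(m,m',t).$$

\punct{The action of chips.}\label{ss:action} Let $b$ present $\frb\in\cS(\alpha,\beta)$, and let $\fru\in\frS_\beta$. Seat new guests $x\in X$ in $\fru$ independently and uniformly, apply $b$, and forget the guests of $Y$. Denote by $\varkappa^\frb_\fru$ the law of the resulting point $\frv\in\frS_\alpha$. It depends neither on the presentation nor on $z$. The polymorphism $\Xi(\frb)$ is the law of
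$$\bigl(\fru,\ \frv,\ z^{\gamma(\fru,\frv)}\bigr),\qquad\text{where $\fru$ has the law $\mu_\beta$.}$$
This is the action constructed in \cite[Theorem 2.1, Subsect.~2.4, Proposition 3.1]{Ner}. It sends products of chips to products of polymorphisms.

We write $T(\frb)$ for $T(\Xi(\frb))$. On $\bS$ this is the unitary representation
$$T(g)f(\frv)=f(g^{-1}\frv)\,z^{\gamma(\frv,\,g^{-1}\frv)/2}.$$
For finite chips, Olshanski's multiplicativity theorem (\cite{Ols}, see \cite[Theorem 1.1]{Ner}) gives
\begin{equation}\label{eq:mult}
T(\frc\circ\frb)=T(\frc)T(\frb),\qquad T(\frb^*)=T(\frb)^* .
\end{equation}

\punct{The aim of the paper.}\label{ss:aim} The Markov kernels of chips in $\cS(0,0)$ were studied by Tsilevich, see \cite{Tsi}; the chip $\bigcirc[2]$ gives Vershik's split--merge operator. Neretin expressed these kernels as sums of convolutions of Dirichlet distributions over dessins d'enfant \cite[Theorem 3.5]{Ner}. He gave analogs for chips in $\cS(n,n)$ with trivial left half and for the center of $\cS(\infty,\infty)$ \cite[Theorems 4.1, 4.2]{Ner}. A formula for arbitrary chips was left open there, and we know of no later one.

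In Section 2 we give such a formula (Theorem \ref{th:formula}). The seating argument is Neretin's. The new point is to organize the sum by a presentation, which treats all four kinds of arcs alike.

In Section 3 we evaluate the sum. For every finite chip, the Laplace transform of $\varkappa_\fru^\frb$ is one explicit differential operator applied to one explicit function (Theorem \ref{th:laplace}).

In Section 4 we find all coincidences among the polymorphisms $\Xi(\frb)$ (Theorem \ref{th:kernel}). We also show that the closure of $S_\infty\times S_\infty$ contains nothing else, apart from one point for $z=1$ (Theorem \ref{th:closure}). Thus our formulas describe the whole closure.

In Section 5 we return to $\cS(0,0)$ and obtain polynomial densities for its generators (Theorem \ref{th:cycle}).

\section{The polymorphism of an arbitrary chip}

\punct{Blocks and framings.} Let $\alpha$, $\beta$ be finite. Fix a reduced presentation $b:D\to D'$ of $\frb\in\cS(\alpha,\beta)$ and a point $\fru=(\tau;\{l_i\};\{\ell_\nu\})\in\frS_\beta$. The sets $D$, $D'$ are finite.

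\sm

{\sc Notation.} a) A permutation $u$ of $D$ splits $D$ into {\it blocks} $B$. For $i\in I_\beta$, the block $B_i$ is $\{i,u(i),\dots,u^{m-1}(i)\}$, where $m\ge1$ is minimal with $u^m(i)\in I_\beta$. The remaining blocks, called {\it closed}, are the cycles of $u$ lying in $X$.

\sm

b) In the same way $v:=b_lub_r^{-1}$ splits $D'$ into blocks $C$, namely $C_j$ for $j\in I_\alpha$ and closed blocks lying in $Y$. Put
$$m_{BC}:=\#\bigl(b_r(B)\cap C\bigr).$$

c) A {\it framing} of $u$ is an injective map $\omega$ from its closed blocks to the empty tables of $\fru$. Put $L_{B_i}=l_i$, and $L_B=\ell_{\omega(B)}$ for closed $B$.

\sm

d) For a measure $\Lambda$ on vectors $\{y_C\}$, let $\Replace_{u,\omega}[\Lambda]$ be its image under the map
$$\{y_C\}\mapsto\Bigl(\Upsilon_\alpha v;\ \{y_{C_j}\}_{j\in I_\alpha};\ \{y_C\}_{C\ \rm closed}\sqcup\{\ell_\nu\}_{\nu\notin\operatorname{im}\omega}\Bigr)\in\frS_\alpha .$$

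\begin{theorem}\label{th:formula}
For all finite $\alpha$, $\beta$, every $\frb\in\cS(\alpha,\beta)$ and every $\fru\in\frS_\beta$,
\begin{multline}\label{eq:main}
\varkappa^\frb_\fru=\sum_{u:\ \Upsilon_\beta u=\tau}\ \sum_\omega\
\prod_{i\in I_\beta}\frac{l_i^{\#B_i-1}}{(\#B_i-1)!}
\prod_{B\ \rm closed}\frac{\ell_{\omega(B)}^{\#B}}{(\#B-1)!}\times\\
\times\Replace_{u,\omega}\Bigl[\mathop{\ast}\limits_B\,\Theta\bigl[\{m_{BC}\}_C;\,L_B\bigr]\Bigr],
\end{multline}
where the convolution is taken over all blocks of $u$. On the summand $(u,\omega)$ the coordinate $t$ of $\Xi(\frb)$ equals $z^{[v]-[u]}$.
\end{theorem}

\punct{Proof of Theorem \ref{th:formula}.} After the guests of $X$ are seated, we have a permutation $u$ of $D$ with $\Upsilon_\beta u=\tau$ and a framing $\omega$. A given pair $(u,\omega)$ occurs precisely when the following independent events occur.

\sm

--- For each $i$, the $m-1$ new guests of $B_i$ (where $m=\#B_i$) lie on the segment leaving $i$, in the prescribed order. The probability is $l_i^{m-1}/(m-1)!$.

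--- For each closed $B$, its $m=\#B$ guests lie on the table $\omega(B)$, in the prescribed cyclic order. The probability is $\ell_{\omega(B)}^m/(m-1)!$.

\sm

This gives the coefficient in \eqref{eq:main}. Let $\lambda_x$ be the length of the segment from $x$ to $u(x)$. Given $(u,\omega)$, the vectors $\{\lambda_x\}_{x\in B}$ are independent and uniform on the simplices $\Delta_{\#B}(L_B)$.

By \eqref{eq:reglue}, regluing produces the permutation $v$, and the segment leaving $b_r(x)$ has length $\lambda_x$. Forgetting $Y$ replaces $v$ by $\Upsilon_\alpha v$ and unites the segments leaving the guests of each block $C$. Their union is the segment leaving $j$ if $C=C_j$, and an empty table if $C$ is closed. Its length is
$$y_C=\sum_B\ \sum_{x\in B:\ b_r(x)\in C}\lambda_x .$$
For fixed $B$, the inner sums form a vector with the law $\Theta[\{m_{BC}\}_C;L_B]$. These vectors are independent, so we get the convolution. Finally, only the regluing changes the tables, so $\gamma=[v]-[u]$. \hfill$\square$

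\punct{Remark. Checker surfaces.} Take white triangles indexed by $D$ and black triangles indexed by $D'$, and glue their sides of three colors according to $b_r$, $b_l$, $b_lu$. We get a checker surface $\Sigma$ in the sense of \cite{Ner}, in which $\beta$ white and $\alpha$ black triangles are numbered. Its vertices correspond to the cycles of $b_l^{-1}b_r$, $u$ and $v$.

Renamings of $X$, $Y$ that preserve $b$ can only rotate and permute the circles $\bigcirc[k_j]$ of the chip. They form a group of order $\prod_jk_j\prod_m\iota_m!$, where $\iota_m=\#\{j:k_j=m\}$. Its orbits on pairs $(u,\omega)$ are the isomorphism classes of numbered framed surfaces that occur. So the double sum in \eqref{eq:main} can be written as
$$\prod_jk_j\prod_m\iota_m!\ \sum_{(\Sigma,\omega)}\frac1{\#\Aut(\Sigma,\omega)}\,(\dots).$$
For $\alpha=\beta=0$ we recover \cite[Theorem 3.5]{Ner}. \hfill$\boxtimes$

\punct{Infinite chips.} Theorem \ref{th:formula} also gives all finite-level projections of the polymorphism of an infinite chip.

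\begin{lemma}\label{l:trunc}
For $\frb\in\cS(\infty,\infty)$, the image of $\Xi(\frb)$ in $\frS_k\times\frS_k\times\R^\circ$ is $\Xi(\frb_{[k]})$. These images, for all large $k$, determine $\Xi(\frb)$.
\end{lemma}

{\sc Proof.} Let $\frw$ have the law $\mu_D$. Both measures are obtained from $(\frw,b\frw,z^{\gamma(\frw,b\frw)})$ by forgetting all guests outside $I_k$. The second claim follows from fact 1) of Subsect.~\ref{ss:rest}. \hfill$\square$

\section{Summation. Chips as differential operators}

\punct{A matrix Laplace transform.} Let $H$ be a complex $N\times N$ matrix. For finite $D$, a point $\fru=(\tau;\{l_i\};\{\ell_\nu\})\in\frS_D$, and multi-indices $p,q:D\to I_N$, put
\begin{equation}\label{eq:W}
W_\fru(H)_{p,q}:=N^{-[\tau]}\prod_{i\in D}\bigl(e^{l_iH}\bigr)_{p(\tau(i)),\,q(i)}\ \prod_\nu\frac{\tr e^{\ell_\nu H}}N .
\end{equation}
Since $|N^{-1}\tr e^{\ell H}-1|\le e^{\ell\|H\|}-1$, the product converges locally uniformly. So \eqref{eq:W} is an entire function of $H$, bounded in modulus by $e^{\|H\|}$.

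We regard $W_\fru(H)$ as an operator in $(\C^N)^{\otimes D}$. Up to an invariant scalar, it is $\bigotimes_i e^{l_iH}$ followed by a permutation of the factors. Hence
\begin{equation}\label{eq:equiv}
W_\fru(gHg^{-1})=g^{\otimes D}\,W_\fru(H)\,(g^{-1})^{\otimes D}.
\end{equation}

\punct{The symbol of a chip.} Let $\frb\in\cS(\alpha,\beta)$ be a finite chip with circles $\bigcirc[k_j]$. Let $Z$ be an $N\times N$ matrix with commuting entries. Attach indices $p(i)$, $q(i)$, $p'(j)$, $q'(j)\in I_N$ to the ends $i_l^+$, $i_r^+$, $j_l^-$, $j_r^-$ respectively. For $\Phi\in\End\bigl((\C^N)^{\otimes\beta}\bigr)$ put
$$\bigl(\frb\la Z\ra\Phi\bigr)_{p',q'}:=\prod_j\tr Z^{k_j}\ \sum_{p,q}\ \prod_{\text{arcs }a}\bigl(Z^{w(a)}\bigr)_{{\rm head}(a),\,{\rm tail}(a)}\ \Phi_{p,q},$$
where each end stands for its index.

\sm

{\sc Example.} The chip in $\cS(1,1)$ with left and right vertical arcs of weights $m$, $n$ gives $\Phi\mapsto Z^m\Phi Z^n$. The chip with a top arc of weight $m$ and a bottom arc of weight $n$ gives $\Phi\mapsto Z^n\tr(Z^m\Phi)$. \hfill$\boxtimes$

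\sm

Let $\partial$ be the matrix with entries $\partial_{pq}=\partial/\partial H_{qp}$.

\begin{theorem}\label{th:laplace}
{\rm a)} For every finite chip $\frb\in\cS(\alpha,\beta)$, every $\fru\in\frS_\beta$, and all $N$, $H$,
\begin{equation}\label{eq:laplace}
\int_{\frS_\alpha}N^{\gamma(\fru,\frv)}\,W_\frv(H)\,d\varkappa_\fru^\frb(\frv)=\frb\la\partial\ra\,W_\fru(H).
\end{equation}

{\rm b)} These identities characterize $\varkappa_\fru^\frb$ among finite measures for which $\gamma(\fru,\cdot)$ is defined almost everywhere and is essentially bounded.
\end{theorem}

{\sc Remark.} For finite symmetric groups, Mironov, Morozov and Natanzon \cite{MMN} realized multiplication by conjugacy classes by normally ordered products of the operators $\tr(M\partial_M)^k$. The case $\alpha=\beta=0$ of \eqref{eq:laplace} is a continuous counterpart of their construction. The scalar products $\prod_\nu N^{-1}\tr e^{\ell_\nu H}$ were used as test functions for Poisson--Dirichlet laws in \cite{BFU}. \hfill$\boxtimes$

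\punct{Proof of Theorem \ref{th:laplace}.a.} We follow the three operations that define $\varkappa_\fru^\frb$, using a reduced presentation.

\sm

{\sc Step 1. Seating.} Duhamel's formula gives
$$\partial_{pq}\bigl(e^{lH}\bigr)_{p'q'}=\int_0^l\bigl(e^{(l-s)H}\bigr)_{p'q}\bigl(e^{sH}\bigr)_{pq'}\,ds,\qquad
\partial_{pq}\frac{\tr e^{\ell H}}N=\ell\cdot\frac{(e^{\ell H})_{pq}}N .$$
Apply $\partial_{p(x)q(x)}$ to \eqref{eq:W} by the Leibniz rule, which is allowed by locally uniform convergence. The first formula seats a guest $x$ on a segment, with Lebesgue measure. The second seats it at an empty table, with mass $\ell$; the factor $1/N$ accounts for the new cycle. So this derivative is the expectation of $W$ after seating one uniform guest.

The bound $e^{\|H\|}$ and the Cauchy formula allow us to differentiate under the expectation. Therefore the random point $\frw\in\frS_D$ obtained by seating all of $X$ satisfies
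$$\E\,W_\frw(H)_{p,q}=\prod_{x\in X}\partial_{p(x)q(x)}\ W_\fru(H)_{p|_{I_\beta},\,q|_{I_\beta}} .$$

{\sc Step 2. Regluing.} By \eqref{eq:reglue}, for $p',q':D'\to I_N$ we have
$$N^{\gamma(\frw,b\frw)}\,W_{b\frw}(H)_{p',q'}=W_\frw(H)_{p'\circ b_l,\ q'\circ b_r}.$$

{\sc Step 3. Forgetting.} Set $p'(y)=q'(y)$ and sum over the common value. If $y$ is not alone at its table, this multiplies the exponentials of the two segments adjacent to $y$. If $y$ is alone, it produces a trace, which takes one factor $1/N$ from the prefactor in \eqref{eq:W}. In both cases we get $W$ of the restaurant with $y$ forgotten.

\sm

Combining the steps, we see that the left side of \eqref{eq:laplace} is a sum over assignments of indices to the points of the diagram. The index is constant along strands and lower crosses. An upper cross entered with index $q$ and left with index $p$ contributes $\partial_{pq}$. Summation over the inner indices of an arc $a$ gives $(\partial^{w(a)})_{{\rm head}(a),{\rm tail}(a)}$, and a circle $\bigcirc[k]$ gives $\tr\partial^k$. This is the right side. \hfill$\square$

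\punct{Proof of Theorem \ref{th:laplace}.b.} Fix $d$. On the standard Borel space of all $\frv=(\sigma;\{l_j\};\{\ell_\nu\})$ with $|\gamma(\fru,\frv)|\le d$, consider the bounded functions
$$\frv\mapsto N^{\gamma(\fru,\frv)}W_\frv(H)_{p,q},\qquad\text{$H$ rational.}$$
This countable family contains $1$. It is closed under multiplication, since the product of functions corresponding to $H$ and $H'$ corresponds to $H\otimes1+1\otimes H'$.

It also separates points. For $H=0$, the function equals $N^{\gamma-[\sigma]}$ if $p\circ\sigma=q$, and $0$ otherwise. This determines $\sigma$ and $\gamma$. For $H=\diag(c,-c)$ and $p\circ\sigma=q$, we then obtain
$$\exp\Bigl(c\sum_j\pm l_j\Bigr)\prod_\nu\cosh(c\ell_\nu)$$
with arbitrary signs. This determines the $l_j$ and the entire function $\prod\cosh(c\ell_\nu)$. The zeros of the latter nearest to the origin give the largest $\ell_\nu$. We divide by the corresponding factor and repeat.

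A countable separating family of Borel functions generates the Borel $\sigma$-algebra. By the monotone class theorem, the integrals of our functions determine a finite measure. \hfill$\square$

\section{The closure of the bisymmetric group}

\punct{Statements.} We write $\frb\sim\frb'$ if, for some integer $c$, the chip $\frb'$ is obtained from $\frb$ by adding $c$ to the weights of {\it all} left vertical arcs and subtracting $c$ from the weights of {\it all} right vertical arcs.

\begin{theorem}\label{th:kernel}
Let $z>0$, and let $\frb,\frb'\in\cS(\alpha,\beta)$ be finite or infinite chips. Then $\Xi(\frb)=\Xi(\frb')$ if and only if $\frb\sim\frb'$.
\end{theorem}

Let $\fro$ be the product of $\mu\times\mu$ and the unit mass at $t=1$.

\begin{theorem}\label{th:closure}
The closures of $S_\infty\times S_\infty$ and of $\bS$ in the semigroup of polymorphisms of $(\frS_\infty,\mu)$ coincide. For $z\ne1$ this closure is
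$$\Xi\bigl(\cS(\infty,\infty)\bigr)\simeq\cS(\infty,\infty)/\!\sim .$$
For $z=1$ it has exactly one more element, namely $\fro$.
\end{theorem}

The quotient is proper, since $\cS(1,1)$ embeds in $\cS(\infty,\infty)$ by adding trivial top and bottom arcs. Theorem \ref{th:kernel} is proved in Subsect.~\ref{ss:if}--\ref{ss:inf}, and Theorem \ref{th:closure} in Subsect.~\ref{ss:bounded}--\ref{ss:end}.

\sm

{\sc Remark.} Proposition 1.2.b of \cite{Ner} states without proof that the weak closure of $\bS$ in any unitary representation consists of the images of chips and two more operators. This suggests the list of limit points in Theorem \ref{th:closure}. We do not rely on it, because it needs a restriction on the representation. Indeed, in $\ell^2\otimes\ell^2$ the closure contains $g\otimes1$ for every permutation $g$ of $\N$, including those of infinite support. \hfill$\boxtimes$

\punct{Equivalent finite chips act in the same way.}\label{ss:if} Let $\frb\sim\frb'$ with shift $c$. For an invertible numerical matrix $Z$,
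$$\frb'\la Z\ra\Phi=\frb\la Z\ra\bigl((Z^c)^{\otimes\beta}\,\Phi\,(Z^{-c})^{\otimes\beta}\bigr).$$
Indeed, a left vertical arc acquires $Z^c$, a right one acquires $Z^{-c}$, and on a top arc the two factors cancel. So the two symbols agree on every $\Phi$ commuting with $Z^{\otimes\beta}$.

Restrict $W_\fru$ to Hermitian matrices, where the $\partial_{pq}$ become constant complex vector fields. Put $G(H)=\chi(\tr H^2)W_\fru(H)$, where $\chi$ is smooth, compactly supported, and equal to $1$ on $[0,R]$. Write $G$ as a Fourier integral over Hermitian matrices,
$$G(H)=\int\widehat G(Z)\,e^{i\tr ZH}\,dZ .$$
The Schwartz function $\widehat G$ inherits \eqref{eq:equiv} for unitary $g$.

Fix $Z$ and an orthonormal eigenbasis of $Z$. Then $\widehat G(Z)$ commutes with $g^{\otimes\beta}$ for all unitary $g$ diagonal in this basis. This is a polynomial identity in the diagonal entries of $g$. So it holds for all diagonal $g$, in particular for $g=iZ$. Hence $\frb\la iZ\ra\widehat G(Z)=\frb'\la iZ\ra\widehat G(Z)$ for almost all $Z$.

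Since $\partial_{pq}e^{i\tr ZH}=iZ_{pq}e^{i\tr ZH}$, we get $\frb\la\partial\ra G=\frb'\la\partial\ra G$. As $R$ is arbitrary, $\frb\la\partial\ra W_\fru=\frb'\la\partial\ra W_\fru$ on Hermitian matrices, and then everywhere by holomorphy. Theorem \ref{th:laplace} gives $\varkappa_\fru^\frb=\varkappa_\fru^{\frb'}$ for all $\fru$.

\punct{Reconstruction of a finite chip.} Let $\Xi(\frb)=\Xi(\frb')$. Then $\varkappa_\fru^\frb=\varkappa_\fru^{\frb'}$ for almost all $\fru$. By fact 3) of Subsect.~\ref{ss:rest} and uniformity of the seating, the numbers $l_i$, $\ell_\nu$ are a.s. linearly independent over $\mathbb Q$. Each $\tau\in S_\beta$ has positive probability. So for each $\tau$ we can fix a point $\fru=(\tau;\{l_i\};\{\ell_\nu\})$ with both properties.

Take a reduced presentation of $\frb$. For each $i\in I_\beta$, add to its diagram an edge from $i_r^+$ to $\tau(i)_l^+$ with the {\it mark} $i$. Denote the result by $\frb\cup\tau$.

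Let $\mathcal E$ be the event that the guests of $X$ sit at pairwise distinct empty tables. It has positive probability. On $\mathcal E$, the segments before regluing correspond to the marked edges and the upper crosses. Therefore the segments of $\frv$ correspond to the arcs of $\frb\cup\tau$, and its new empty tables correspond to the circles of $\frb\cup\tau$. The length of each is the sum of $l_i$ over its marks, plus one number $\ell_\nu$ for each of its upper crosses, with all these $\nu$ distinct.

Call an empty table of $\fru$ {\it lost} if no empty table of $\frv$ has the same length. Only a table that receives a guest can be lost, so outside $\mathcal E$ fewer than $\#X$ tables are lost. On $\mathcal E$ exactly $\#X$ are lost: by linear independence, a new empty table of length $\ell_\nu$ could come only from a circle $\bigcirc[1]$.

Thus the contribution of $\mathcal E$ to $\varkappa_\fru^\frb$ is the part of this measure on which the number of lost tables is maximal. This part is nonzero and atomic, and it is the same for $\frb$ and $\frb'$. Take any of its atoms. By linear independence, the atom determines the list of components of $\frb\cup\tau$ with their ends, their sets of marks and their weights. So for each $\tau$ these lists agree for $\frb$ and $\frb'$. We read them as follows.

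\sm

1) The components without marks are the circles and the bottom arcs of the chip.

\sm

2) Given $i,j\in I_\beta$, choose $\tau$ with $\tau(i)=j$. There is a circle whose only mark is $i$ if and only if the chip has a top arc from $j_l^+$ to $i_r^+$. In that case their weights are equal.

\sm

3) Suppose that $i_r^+$ and $j_l^+$ are ends of vertical arcs. For the same $\tau$, the component with the mark $i$ consists of these two arcs and the marked edge. It gives their bottom ends and the sum of their weights.

\sm

Hence $\frb$ and $\frb'$ can differ only in the weights of vertical arcs. Moreover, $w(a)+w(a')$ is the same for both chips, for every left vertical arc $a$ and every right vertical arc $a'$. Left and right vertical arcs are equal in number, so $\frb\sim\frb'$.

\punct{End of the proof of Theorem \ref{th:kernel}.}\label{ss:inf} Let $\frb\in\cS(\infty,\infty)$, and let $k$ exceed all natural numbers in $F$ and $b_r(F)$. Then truncation affects only trivial components. So $\frb_{[k]}$ consists of the circles of $\frb$, the arcs of $\frb$ with both ends $\le k$, and trivial top and bottom arcs at the remaining ends.

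Any finite set of arcs of $\frb$ appears in all sufficiently large truncations. It follows that $\frb\sim\frb'$ if and only if $\frb_{[k]}\sim\frb'_{[k]}$ for all large $k$. It remains to apply Lemma \ref{l:trunc} and the finite case. \hfill$\square$

\punct{Sequences with bounded defects.}\label{ss:bounded}

\begin{lemma}\label{l:bounded}
{\rm a)} For each $\frb\in\cS(\infty,\infty)$, the polymorphism $\Xi(\frb)$ is a limit of elements of $S_\infty\times S_\infty$.

{\rm b)} If $\frb_n\in\cS(\infty,\infty)$ have bounded defects, then a subsequence of $\Xi(\frb_n)$ converges to $\Xi(\frb)$ for some chip $\frb$.
\end{lemma}

{\sc Proof.} We first show that $\Xi(\frb_n)\to\Xi(\frb)$ under the condition
\begin{equation}\label{eq:stab}
\text{for each $k$,}\quad(\frb_n)_{[k]}=\frb_{[k]}\quad\text{for all large $n$.}
\end{equation}
The defects are eventually equal to $d=d(\frb)$, so $t$ ranges in the finite set $\{z^s:|s|\le d\}$. Put $K=\max(z,1/z)^d$. For any of these polymorphisms $\frp$, replacing $U$, $U'$ by $U_1$, $U_1'$ changes $\frp[U\times U']$ in variation by at most $\mu(U\triangle U_1)+K\mu(U'\triangle U_1')$. So it suffices to consider sets lifted from the spaces $\frS_k$. For them we apply Lemma \ref{l:trunc}.

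\sm

a) Take a reduced presentation of $\frb_{[n]}$. Number both $X$ and $Y$ by $n+1,\dots,n+\#X$, and extend $b_l$, $b_r$ by the identity. The resulting elements of $S_\infty\times S_\infty$ satisfy \eqref{eq:stab}.

\sm

b) Let $b^n$ present $\frb_n$. Passing to a subsequence, we may assume that
$$F(b^n)=\{x_1^n,\dots,x_d^n\},\qquad b_l^n(x_s^n)=b_r^n(x^n_{\pi(s)}),$$
with $d$ and $\pi\in S_d$ fixed. Consider the countable family of sequences
$$n\mapsto i,\qquad n\mapsto x_s^n,\qquad n\mapsto(b_r^n)^{-1}(j)\qquad(i,j\in\N,\ s\le d).$$
By the diagonal argument, we may assume that any two of them are eventually equal or eventually distinct.

Let $D$ be the set of their classes modulo eventual equality, and let $D'$ be the set of classes of their images under $b_r^n$. Both sets contain $\N$ as the constant sequences. The maps $b_l^n$, $b_r^n$ induce bijections $D\to D'$, which differ exactly on the $d$ classes of $x_s^n$. So they present a chip $\frb$.

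The truncation $\frb_{[k]}$ is presented by the restriction of $b$ to the finite set $I_k\cup F\cup b_r^{-1}(I_k)$, since the other elements give circles $\bigcirc[1]$. Evaluation at a large $n$ identifies this restriction with the analogous restriction of $b^n$. This proves \eqref{eq:stab}. \hfill$\square$

\punct{Sequences with growing defects.} Let $\Pi$ be the orthogonal projection of $L^2(\frS_\infty)$ to the constants if $z=1$, and let $\Pi=0$ otherwise. Let $P_k$ be the projection to $\cH_k:=L^2(\frS_k)$, and put $\cH_k^\circ=(1-\Pi)\cH_k$. For $z=1$, all operators $T(\frb)$ and their adjoints fix the constants. So for every $z$ the semigroup $\cS(k,k)$ preserves $\cH_k^\circ$.

Give weight $1$ to the $i$-th left or right arc of the unit of $\cS(k,k)$, and denote the corresponding operators by $A_{i,l}$, $A_{i,r}$. These are the standard operators of \cite{Ols}, \cite{Oko}. By \eqref{eq:mult} they are self-adjoint contractions.

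\begin{lemma}\label{l:strict}
If $A$ is one of these operators and $0\ne f\in\cH_k^\circ$, then $\|Af\|<\|f\|$.
\end{lemma}

{\sc Proof.} Take $A=A_{i,r}$; the left case is symmetric. Let $f\in\cH_k^\circ$ satisfy $\|Af\|=\|f\|$. For each $j>k$ we have $Af=P_kT(1,(i\,j))f$. Since $T(1,(i\,j))$ is unitary,
\begin{equation}\label{eq:indep}
T(1,(i\,j))f=Af\qquad\text{for all $j>k$.}
\end{equation}
So $f$ is fixed by the elements $(1,(i\,j)(i\,j'))$. These $3$-cycles generate the alternating group of $\{i,k+1,k+2,\dots\}$. Also, $f$ is fixed by $(g,g)$ if $g$ is trivial on $I_k$. Hence $f$ is fixed by all $(g_1,g_2)\in S_\infty\times S_\infty$ such that $g_1$, $g_2$ are trivial on $I_k$ and have equal signs.

Let $f_m=\E(f\,|\,u_m)$. This conditional expectation commutes with $T(S_m\times S_m)$. So the function $z^{[u]/2}f_m(u)$ on $S_m$ is invariant under $u\mapsto g_1ug_2^{-1}$ for such pairs in $S_m\times S_m$. Put
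$$\Omega_m=\{u\in S_m:\ u(I_k)\cap I_k=\varnothing\}.$$
For $u,u'\in\Omega_m$, choose $g_2\in S_m$ trivial on $I_k$ with $g_2u^{-1}=(u')^{-1}$ on $I_k$. Then $g_1:=u'g_2u^{-1}$ is also trivial on $I_k$. If $[u]=[u']$, then $g_1$, $g_2$ have equal signs, and so $f_m(u)=f_m(u')$. Thus $f_m(u)=\varphi_m([u])$ on $\Omega_m$ for some function $\varphi_m$.

By fact 2) of Subsect.~\ref{ss:rest}, the probability that $u_m\notin\Omega_m$ is at most $k(z+k-1)/(z+m-1)$. Therefore $\varphi_m([u_m])\to f$ in probability.

Fix $n$. The difference $R_m=[u_m]-[u_n]$ is independent of $u_n$. It is a sum of independent Bernoulli variables with parameters $z/(z+j)$, $n\le j<m$. Its law is log-concave, hence unimodal. So the variation distance between the laws of $R_m$ and $R_m+1$ equals the largest atom, which tends to $0$ by the central limit theorem. For a bounded continuous $\psi$, it follows that
$$\E\bigl(\psi(f)\,|\,u_n=\sigma\bigr)=\lim_{m\to\infty}\E\,\psi\bigl(\varphi_m([\sigma]+R_m)\bigr)$$
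does not depend on $\sigma$. Letting $n\to\infty$, we see that $f$ is constant.

If $z=1$, this gives $f=0$. Let $z\ne1$. The function $T(1,(i\,j))1$ equals $z^{1/2}$ if $i$, $j$ share a table, and $z^{-1/2}$ otherwise. It depends on $j$, so \eqref{eq:indep} again gives $f=0$. \hfill$\square$

\begin{lemma}\label{l:growing}
If $\frb_n\in\cS(\infty,\infty)$ and $d(\frb_n)\to\infty$, then $T(\frb_n)\to\Pi$ weakly.
\end{lemma}

{\sc Proof.} Fix $k$ and put $\frc_n=(\frb_n)_{[k]}$. By Lemma \ref{l:trunc}, it suffices to show that $\la T(\frc_n)f,f'\ra\to0$ for $f,f'\in\cH_k^\circ$.

By Lemma \ref{l:strict}, an operator $A$ has no eigenvalues $\pm1$ in $\cH_k^\circ$. By the spectral theorem, $A^m\to0$ strongly on this space.

For $j\ge2$, let $O_j$ be the self-adjoint operator corresponding to the unit of $\cS(k,k)$ with a circle $\bigcirc[j]$ added. We have $O_jf=P_kA_{k+1,r}^{j-1}f$, where $A_{k+1,r}$ acts in $\cH_{k+1}$. So $O_j\to0$ strongly on $\cH_k^\circ$ as $j\to\infty$. Also $\|O_jf\|<\|f\|$ for $f\ne0$, so $O_j^m\to0$ strongly on $\cH_k^\circ$ for fixed $j$.

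The total weight of $\frc_n$ is at least $d(\frb_n)-k$, and $\frc_n$ has only $2k$ arcs. So each subsequence has a further subsequence of one of the following types:

\sm

--- the weight of the arc with some fixed end tends to infinity;

--- $\frc_n$ contains a circle $\bigcirc[j_n]$ with $j_n\to\infty$;

--- $\frc_n$ contains $m_n\to\infty$ copies of a fixed circle $\bigcirc[j]$.

\sm

By \eqref{eq:mult}, $T(\frc_n)$ is then a product, in one of the two orders, of a contraction and an operator $Q_n$ equal to $A^{m_n}$, $O_{j_n}$ or $O_j^{m_n}$ respectively. In the first case we take $m_n$ to be the weight of the arc minus $1$. Hence $|\la T(\frc_n)f,f'\ra|$ is at most $\|Q_nf\|\,\|f'\|$ or $\|f\|\,\|Q_nf'\|$, and both tend to $0$. \hfill$\square$

\punct{Proof of Theorem \ref{th:closure}.}\label{ss:end} Let $d(\frb_n)\to\infty$. If $z=1$, then $t=1$ identically, and Lemma \ref{l:growing} applied to indicator functions says that $\Xi(\frb_n)\to\fro$.

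If $z\ne1$, then $\int t^{1/2}\,d\Xi(\frb_n)=\la T(\frb_n)1,1\ra\to0$. A limit $\frp$ of a subsequence would satisfy $\int\min(1,t^{1/2})\,d\frp=0$. This is impossible, since $\frp$ is a probability measure and $t>0$.

Together with Lemma \ref{l:bounded}.b, this shows that the set described in the theorem is closed. It contains $\bS$. Each of its elements is a limit of elements of $S_\infty\times S_\infty$, by Lemma \ref{l:bounded}.a and because defects in this group are unbounded.

Finally, $\fro$ is not of the form $\Xi(\frb)$, since two independent restaurants a.s. have no table length in common. The identification with the quotient is Theorem \ref{th:kernel}. \hfill$\square$

\section{Further statements}

\punct{Radial parts.} Let $h=\diag(h_1,\dots,h_N)$ have distinct entries, and put $\cV(h)=\prod_{a<b}(h_a-h_b)$. Harish-Chandra's theorem on radial parts \cite{HC} states that, for a conjugation invariant entire function $G$ of $H$,
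$$(\tr\partial^k\,G)(h)=\cV(h)^{-1}\sum_a\frac{\partial^k}{\partial h_a^k}\bigl(\cV(h)G(h)\bigr).$$
Put $E(y)=N^{-1}\sum_ae^{yh_a}$. For $\frb=\{\bigcirc[k_j]\}\in\cS(0,0)$, Theorem \ref{th:laplace} now evaluates the transform of the whole sum in \cite[Theorem 3.5]{Ner}:
\begin{equation}\label{eq:radial}
\int N^{\gamma(\fru,\frv)}W_\frv(h)\,d\varkappa_\fru^\frb(\frv)=\frac1{\cV(h)}\prod_j\Bigl(\sum_a\frac{\partial^{k_j}}{\partial h_a^{k_j}}\Bigr)\Bigl[\cV(h)\prod_\nu E(\ell_\nu)\Bigr].
\end{equation}

\punct{The generators of $\cS(0,0)$.} For one circle we can invert this transform. Let $\fru=\{\ell_\nu\}\in\frS_0$. For a finite set $J$ of tables put $\ell_J=\sum_{\nu\in J}\ell_\nu$. Let $Q^k_{J,r}(y_1,\dots,y_r)$ be the coefficient of $\theta^{k+1}$ in
$$\prod_{\nu\in J}2\sinh\frac{\theta\ell_\nu}2\ \prod_{j=1}^r\frac{2\sinh(\theta y_j/2)}{y_j}.$$
It is a polynomial in $\ell_\nu$, $y_j$ with nonnegative coefficients, and it vanishes for $\#J+r>k+1$.

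For a measure $\Lambda$ on $\Delta_r(\ell_J)$, let $\Replace_J[\Lambda]$ be its image under the replacement of the tables of $J$ by tables of lengths $y_1,\dots,y_r$. We write $dy=dy_1\cdots dy_{r-1}$; for $r=1$ this is the unit mass.

\begin{theorem}\label{th:cycle}
For $k\ge2$,
\begin{equation}\label{eq:cycle}
\varkappa_\fru^{\bigcirc[k]}=\sum_{J\ne\varnothing}\ \sum_{r\ge1}\frac{k!}{r!}\,\Replace_J\bigl[Q^k_{J,r}(y)\,dy\bigr].
\end{equation}
On the summand $(J,r)$ we have $t=z^{r-\#J}$.
\end{theorem}

So the piecewise polynomial densities of individual dessins add up to polynomials. The kernel of $\{\bigcirc[k_j]\}$ is the composition of the kernels \eqref{eq:cycle}, taken in any order.

\sm

{\sc Example.} Let $k=3$. Three tables merge with probability $6\ell\ell'\ell''$. Two tables are redivided into two with the measure $3\ell\ell'\,dy_1$. One table splits into three with the measure $\ell\,dy_1dy_2$, or is reassembled with probability $\ell^3/2$. The total mass is $(\sum\ell_\nu)^3=1$. \hfill$\boxtimes$

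\sm

{\sc Remark.} For integer lengths, such products of hyperbolic sines describe multiplication by {\it completed} cycles, see Okounkov and Pandharipande \cite{OP} and Shadrin, Spitz and Zvonkine \cite{SSZ}. Their formulas suggested \eqref{eq:cycle}. For restaurants no completion is needed. \hfill$\boxtimes$

\punct{Proof of Theorem \ref{th:cycle}.} On $\Delta_r(\ell_J)$ we have $Q^k_{J,r}\le{\rm const}\cdot\prod_{\nu\in J}\ell_\nu$. So the right side of \eqref{eq:cycle} is a finite measure, and $\gamma=r-\#J$ is bounded on it. By Theorem \ref{th:laplace}.b, it suffices to compare transforms. By invariance and continuity, we may take $H=h$ as above.

Let $e_a$ be the diagonal matrix units. The formula for radial parts and the Taylor formula give
\begin{equation}\label{eq:gen}
\sum_{k\ge0}\frac{\theta^{k+1}}{k!}(\tr\partial^k\,W_\fru)(h)=\theta\sum_aR_a\,W_\fru(h+\theta e_a),\qquad R_a:=\prod_{b\ne a}\frac{h_a-h_b+\theta}{h_a-h_b}.
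\end{equation}
The shift by $\theta e_a$ adds $N^{-1}e^{\ell h_a}(e^{\theta\ell}-1)$ to $E(\ell)$. Therefore
\begin{equation}\label{eq:shift}
W_\fru(h+\theta e_a)=\sum_JN^{-\#J}e^{\ell_Jh_a}\prod_{\nu\in J}(e^{\theta\ell_\nu}-1)\prod_{\nu\notin J}E(\ell_\nu).
\end{equation}

For large real $\zeta$, partial fractions and the Frullani integral give
$$\sum_a\frac{\theta R_a}{\zeta-h_a}=\prod_a\frac{\zeta-h_a+\theta}{\zeta-h_a}-1=\exp\Bigl(N\int_0^\infty e^{-\zeta y}\,\frac{1-e^{-\theta y}}y\,E(y)\,dy\Bigr)-1 .$$
Expand the exponential and invert the Laplace transform in $\zeta$. For $L>0$ we get
\begin{equation}\label{eq:conv}
\theta\sum_aR_ae^{Lh_a}=\sum_{r\ge1}\frac{N^r}{r!}\int_{\Delta_r(L)}\prod_{j=1}^r\frac{1-e^{-\theta y_j}}{y_j}E(y_j)\,dy ,
\end{equation}
since both sides are continuous in $L$ and grow at most exponentially.

Comparing the coefficients of $1/\zeta$ gives $\sum_aR_a=N$. So $J=\varnothing$ contributes only to the term $k=0$ of \eqref{eq:gen}. For $J\ne\varnothing$, substitute \eqref{eq:shift} into \eqref{eq:gen} and apply \eqref{eq:conv} with $L=\ell_J$. Since $\sum y_j=\ell_J$,
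$$\prod_{\nu\in J}(e^{\theta\ell_\nu}-1)\prod_j(1-e^{-\theta y_j})=\prod_{\nu\in J}2\sinh\frac{\theta\ell_\nu}2\ \prod_j2\sinh\frac{\theta y_j}2 .$$
For bounded $\theta$, the term $(J,r)$ is at most $K^{1+r+\#J}\prod_{\nu\in J}\ell_\nu/r!$ in modulus, with a constant $K$. So the series converges locally uniformly, and we may compare the coefficients of $\theta^{k+1}$:
$$(\tr\partial^k\,W_\fru)(h)=\sum_{J\ne\varnothing}\sum_{r\ge1}\frac{k!}{r!}\int_{\Delta_r(\ell_J)}Q^k_{J,r}(y)\,N^{r-\#J}\prod_jE(y_j)\prod_{\nu\notin J}E(\ell_\nu)\,dy .$$
This is the transform of the right side of \eqref{eq:cycle}. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{BFU} J. E. Bj\"ornberg, J. Fr\"ohlich, D. Ueltschi, {\it Quantum spins and random loops on the complete graph.} Comm. Math. Phys. 375 (2020), 1629--1663.

\bibitem{HC} Harish-Chandra, {\it Differential operators on a semisimple Lie algebra.} Amer. J. Math. 79 (1957), 87--120.

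\bibitem{KOV} S. Kerov, G. Olshanski, A. Vershik, {\it Harmonic analysis on the infinite symmetric group.} Invent. Math. 158 (2004), 551--642.

\bibitem{MMN} A. Mironov, A. Morozov, S. Natanzon, {\it Complete set of cut-and-join operators in Hurwitz--Kontsevich theory.} arXiv:0904.4227.

\bibitem{Ner-b} Yu. A. Neretin, {\it On the boundary of the group of transformations leaving a measure quasi-invariant.} arXiv:1111.2833.

\bibitem{Ner} Yu. A. Neretin, {\it Virtual permutations and polymorhisms.} arXiv:2202.12978.

\bibitem{Oko} A. Okounkov, {\it On the representations of the infinite symmetric group.} arXiv:math/9803037.

\bibitem{OP} A. Okounkov, R. Pandharipande, {\it Gromov--Witten theory, Hurwitz theory, and completed cycles.} Ann. of Math. 163 (2006), 517--560.

\bibitem{Ols} G. I. Olshanski, {\it Unitary representations of $(G,K)$-pairs connected with the infinite symmetric group $S(\infty)$.} Leningrad Math. J. 1 (1990), 983--1014.

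\bibitem{Pit} J. Pitman, {\it Combinatorial stochastic processes.} Lecture Notes in Math. 1875, Springer, 2006.

\bibitem{SSZ} S. Shadrin, L. Spitz, D. Zvonkine, {\it On double Hurwitz numbers with completed cycles.} arXiv:1103.3120.

\bibitem{Tsi} N. Tsilevich, {\it On the simplest split-merge operator on the infinite-dimensional simplex.} arXiv:math/0106005.

\end{thebibliography}

\end{document}
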